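\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Probability Theory}/{\it Probabilit\'es}}\bigskip

\noindent{\LARGE\bf Diffusion versus resampling in generalized\\[1mm]
Fleming--Viot processes}\bigskip

\hrule
\begin{quotation}\footnotesize
{\bf Abstract.} We determine when the $\Lambda$-Fleming--Viot process $X$ with
Brownian motion in $\R^d$ has compact support. Let $\Lambda(\{1\})=0$ and let
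$\psi$ be the associated branching mechanism. If
$\int^\infty(q\psi(q))^{-1/2}dq<\infty$, the support of $X_t$ is compact at all
positive times; otherwise it is $\R^d$ at all positive times. In particular,
coming down from infinity does not imply compact support. For an arbitrary
$\Xi$-Fleming--Viot process, a different integral decides between these two
behaviours at each fixed time. We also give a necessary and sufficient condition
for a $\Xi$-coalescent to come down from infinity, and show that the sufficient
condition of Herriger and M\"ohle is not necessary.
\end{quotation}

\noindent{\large\bf Diffusion et r\'e\'echantillonnage dans les processus de
Fleming--Viot g\'en\'eralis\'es}
\begin{quotation}\footnotesize
{\bf R\'esum\'e.} Le support d'un processus de $\Lambda$-Fleming--Viot brownien,
avec $\Lambda(\{1\})=0$, est compact \`a tout instant $t>0$ si
$\int^\infty(q\psi(q))^{-1/2}dq<\infty$; sinon il est \'egal \`a $\R^d$ \`a tout
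instant $t>0$. Nous obtenons aussi un crit\`ere \`a temps fix\'e pour toute mesure
$\Xi$, ainsi qu'une caract\'erisation des $\Xi$-coalescents qui descendent de
l'infini.
\end{quotation}
\hrule

\head{Version fran\c caise abr\'eg\'ee}

Le processus $X$ d\'ecrit une population de masse $1$ dont les individus suivent
des mouvements browniens et dont la g\'en\'ealogie est un $\Xi$-coalescent. Deux
comportements s'opposent:

\noindent(i) $\supp X_t=\R^d$. {\it Propagation compl\`ete.}

\noindent(ii) $\supp X_t$ est compact. {\it Localisation.}

\noindent Les fonctions $\psi$ et $D$ sont d\'efinies en \eqref{psi} et
\eqref{D}.\smallskip

\noindent{\bf Th\'eor\`eme 1.} {\it Pour un $\Lambda$-coalescent tel que
$\Lambda(\{1\})=0$, on a presque s\^urement (i) pour tout $t>0$ si
$\int_1^\infty(q\psi(q))^{-1/2}dq=\infty$, et (ii) pour tout $t>0$ sinon.}\smallskip

\noindent{\bf Th\'eor\`eme 2.} {\it Pour $\Xi$ quelconque et $t>0$ fix\'e, on a
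presque s\^urement (i) si $\int_1^\infty q^{-1}D(q)^{-1/2}dq=\infty$, et (ii)
sinon.}\smallskip

Le Th\'eor\`eme 3 caract\'erise la descente de l'infini par la positivit\'e d'une
\'energie.

\head{Main results}

Let $\cS$ be the set of sequences $z=(z_1\ge z_2\ge\dots\ge0)$ such that
$z_0:=1-\sum_{i\ge1}z_i\ge0$, and let $\Xi$ be a nonzero finite measure on $\cS$.
Put $a=\Xi(\{0\})$ and $\nu(dz)=\Xi(dz)/\sum_{i\ge1}z_i^2$ on
$\cS\setminus\{0\}$. In the $\Xi$-coalescent \cite{Sc2}, each pair of lineages
merges at rate $a$. In addition, at each atom $(s,z)$ of a Poisson process $\Pi$
of intensity $ds\otimes\nu$, the lineages draw independent labels $i\ge0$ with
probabilities $z_i$, and those with a common label $i\ge1$ merge. Starting from
$n$ lineages, we denote by $N^n_t$ the number left at time $t$, and by $Y_n(z)$
the number left by a single atom with mark $z$. The coalescent {\it comes down
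from infinity} if $(N_t^n)_{n\ge1}$ is tight for every $t>0$.

The $\Xi$-Fleming--Viot process is the Markov process $X$, with values in the
probability measures on $\R^d$, whose transition function is given by the
following sampling rule (see \cite{DK,BBMST}).\smallskip

\noindent(S) {\it Under $\PP_\mu$, a sample of size $n$ from $X_t$ is distributed
as follows. Run the coalescent from $n$ lineages during a time $t$, give the
$N^n_t$ ancestors independent positions of law $\mu$, and run independent standard
Brownian motions along the edges, from the ancestors to the $n$ leaves.}\smallskip

\noindent If $\Xi$ is carried by $\{z_2=0\}$, we identify it with a measure
$\Lambda$ on $[0,1]$, and we take the c\`adl\`ag version of $X$ given by the
lookdown construction of \cite{DK}. The initial measure $\mu$ is arbitrary.
Diffusion sends mass everywhere, while resampling kills small families. We want to
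decide between two outcomes:\smallskip

\noindent(i) $\supp X_t=\R^d$. {\it Complete spreading.}

\noindent(ii) $\supp X_t$ is compact. {\it Localization.}\smallskip

For $\Lambda=\delta_0$, localization goes back to Dawson and Hochberg \cite{DH}.
Birkner and Blath \cite{BB} observed that it fails when the $\Lambda$-coalescent
does not come down from infinity. Liu and Zhou proved it at fixed times
\cite{LZ1}, then at all times \cite{LZ2}, when the mean time needed to come down to
$m$ lineages is $O(m^{-\alpha})$ for some $\alpha>0$. To our knowledge no criterion
was known, and it was undecided whether coming down from infinity is enough. Set
\begin{equation}\label{psi}
G_z(q)=z_0q+\sum_{i\ge1}(1-e^{-qz_i}),\qquad
\psi(q)=\frac{aq^2}2+\int\big(q-G_z(q)\big)\,\nu(dz).
\end{equation}
In the $\Lambda$ case, the last integral is
$\int_{(0,1]}(e^{-qx}-1+qx)x^{-2}\Lambda(dx)$.

\begin{theorem}\label{t1}
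Let $X$ be a $\Lambda$-Fleming--Viot process, and consider the condition
\begin{equation}\label{KO}
\int_1^\infty\frac{dq}{\sqrt{q\psi(q)}}<\infty .
\end{equation}
(I) If \eqref{KO} fails and $\Lambda(\{1\})=0$, then almost surely
$\supp X_t=\R^d$ for all $t>0$.

\noindent(II) If \eqref{KO} holds, then almost surely
$\bigcup_{\delta\le t\le T}\supp X_t$ is bounded for all $0<\delta<T<\infty$. If
$\mu$ has compact support, this is also true for $\delta=0$.
\end{theorem}

A $\Lambda$-coalescent with $\Lambda(\{1\})=0$ comes down from infinity if and only
if $\int_1^\infty dq/\psi(q)<\infty$ \cite{Sc1,BL}. For
$\Lambda(dx)=|\ln x|^\gamma dx$, $\gamma\ge0$, we have
$\psi(q)\asymp q\ln^{1+\gamma}q$ at infinity. Thus localization holds exactly when
$\gamma>1$. When $0<\gamma\le1$, the population has finitely many ancestors at any
earlier time, and yet it fills the space.

The Keller--Osserman condition \eqref{KO} is also Sheu's criterion for the
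compactness of the range of a super-Brownian motion \cite{Sh}. His result does not
transfer directly, since normalization and time change turn a branching process
into a $\Lambda$-Fleming--Viot process only in the stable case \cite{B7}. For
general $\Xi$, \eqref{KO} is in fact the wrong test (see the final remark). The
right one involves
\begin{equation}\label{D}
D(q)=\frac{aq}2+\int\ln\frac q{G_z(q)}\,\nu(dz),
\end{equation}
a continuous version of a quantity introduced by Herriger and M\"ohle \cite{HM}.

\begin{theorem}\label{t2}
Let $\Xi$ be arbitrary, fix $t>0$, and consider the condition
\begin{equation}\label{KOD}
\int_1^\infty\frac{dq}{q\sqrt{D(q)}}<\infty .
\end{equation}
(I) If \eqref{KOD} fails, then $\supp X_t=\R^d$ almost surely.

\noindent(II) If \eqref{KOD} holds, then $\supp X_t$ is almost surely compact.
\end{theorem}

Let $\cS_f$ be the set of $z$ such that $z_1+\dots+z_m=1$ for some $m$. An atom with
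mark in $\cS_f$ makes the support finite for an instant. This is why the time is
fixed in Theorem \ref{t2}(I), and why $\Lambda(\{1\})=0$ in Theorem \ref{t1}(I).

For general $\Xi$, the characterization of coming down from infinity was itself
left open by Schweinsberg. He reduced the question to the case $\Xi(\cS_f)=0$. He
also showed that in this case the coalescent comes down if and only if
$\sup_n\E T_n<\infty$, where $T_n=\inf\{t:N_t^n=1\}$ \cite[\S5.5]{Sc2}. Herriger and
M\"ohle \cite{HM} gave a sufficient condition and left open whether it is always
necessary. By \eqref{EY} below, their condition amounts to
\begin{equation}\label{HM}
\int_1^\infty\frac{dq}{qD(q)}<\infty .
\end{equation}
The exact criterion that we obtain is variational. For $2\le m\le n$, the rate at
which $n$ lineages become fewer than $m$ is
$$R(n,m)=a\binom n2\one_{\{m=n\}}+\int\PP\big(Y_n(z)<m\big)\,\nu(dz).$$
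Let $\cE$ be the infimum of $\sum_{2\le m\le n}R(n,m)\pi_m\pi_n$ over all finitely
supported probability measures $\pi$ on $\{2,3,\dots\}$.

\begin{theorem}\label{t3}
(I) For every $\Xi$, $\ 1/(4\cE)\le\sup_n\E T_n\le1/\cE$. Hence, if
$\Xi(\cS_f)=0$, the coalescent comes down from infinity if and only if $\cE>0$.

\noindent(II) There exists $\Xi$ with $\Xi(\cS_f)=0$ for which \eqref{HM} fails and
the coalescent comes down from infinity.
\end{theorem}

\noindent{\it Proofs.} The method for Theorems \ref{t1} and \ref{t2} comes from
Shishkov and V\'eron \cite{SV}, who studied
$\partial_tu-\Delta u+e^{-\omega(t)/t}u^p=0$. They go through a doubly exponential
sequence of levels and pay a spatial shift at each one. The singularity stays at a
point when the shifts are summable, which leads to the Dini condition
$\int_0^1\sqrt{\omega(t)}\,t^{-1}dt<\infty$. We apply this scheme to the mass of
$X_t$ outside a ball to get localization. To get spreading, we compare $X$ with a
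heat equation with random time-dependent absorption, and run the scheme on
subsolutions.

Our levels and time scales are, for $k\ge0$,
$$q_k=e^{2^k},\qquad s_k=\frac{2^kq_k}{\psi(q_k)},\qquad
\sigma_k=\frac{2^k}{D(q_k)}.$$
The function $G_z$ is increasing and concave, with $q/(1+q)\le G_z(q)\le q$ and
$q-G_z(q)\le\frac12q^2\sum_{i\ge1} z_i^2$. Therefore $\psi$ is convex, and
$\psi(q)/q$ and $D(q)$ are finite, positive and nondecreasing on $(0,\infty)$.
Cutting the integrals at the points $q_k$ gives
\begin{equation}\label{series}
\eqref{KO}\iff\sum_k\sqrt{2^ks_k}<\infty,\qquad
\eqref{KOD}\iff\sum_k\sqrt{2^k\sigma_k}<\infty .
\end{equation}
For any nonnegative sequence $(b_j)$,
\begin{equation}\label{hardy}
\sum_k\Big(2^k\sum_{j\ge k}b_j\Big)^{1/2}
\le\sum_j\sqrt{b_j}\sum_{k\le j}2^{k/2}\le4\sum_j\sqrt{2^jb_j}.
\end{equation}

Condition \eqref{KO} is exactly a Dini condition of the type found in \cite{SV}.
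Indeed, suppose that $t_k=\int_{q_k}^\infty dq/\psi$ is finite. Then
$s_{k+1}/2\le t_k\le\sum_{j\ge k}s_j$, so \eqref{KO} means that
$\sum_k\sqrt{2^kt_k}<\infty$. Define the speed of coming down $v$ by
$\int_{v(t)}^\infty dq/\psi=t$ as in \cite{BBL}, and write
$v(t)=e^{\omega(t)/t}$. By Tonelli's theorem the last series is comparable to
$\int_0^{t_0}\sqrt{\omega(t)}\,t^{-1}dt$.

We denote by $W$ a standard Brownian motion, by $P_t$ its semigroup and by $B(y,r)$
an open ball. We fix $C_d$ such that
\begin{equation}\label{tail}
\PP\big(|W_s|>C_d\sqrt{2^kh}\big)\le q_k^{-6}\qquad(0\le s\le h,\ k\ge0).
\end{equation}
By (S) with $n=1$, $t\mapsto X_t(P_{s-t}f)$ is a martingale on $[0,s]$ for every
bounded Borel $f$. When $X$ is c\`adl\`ag, this martingale is right-continuous, and
the family $\{X_t:t\le T\}$ is almost surely relatively compact, hence tight.

\medskip
We begin with complete spreading. Here $a=0$, since \eqref{KO} and \eqref{KOD} both
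hold when $a>0$. Let $\varphi\ge0$ be bounded and Borel. Keep only the atoms
$(s,z)$ of $\Pi$ with $z_1>1/m$; they occur at a finite rate. Let $u^m$ solve
$\partial_su=\frac12\Delta u$ between these atoms, with
$$u^m(0)=\varphi,\qquad u^m(s)=G_z\big(u^m(s-)\big)\ \text{ at an atom }(s,z).$$
As $G_z$ is increasing and $G_z(q)\le q$, the sequence $u^m$ decreases to a random
function $u$.

\begin{lemma}\label{laplace}
If $a=0$, then $\E_\mu e^{-X_t(\varphi)}\le\E\,e^{-\mu(u(t))}$.
\end{lemma}

\begin{proof}
Let $X^m$ be the process associated with the restriction of $\nu$ to
$\{z_1>1/m\}$. It can be built as follows. It follows the heat flow between atoms.
At an atom with mark $z$, it jumps from its current value $\lambda$ to
$\lambda'=z_0\lambda+\sum_{i\ge1} z_i\delta_{\xi_i}$, where the $\xi_i$ are
independent with law $\lambda$. Tracing a sample backwards gives (S). For bounded
$g\ge0$, given $\lambda$ and $z$,
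$$\E e^{-\lambda'(g)}
=e^{-z_0\lambda(g)}\prod_{i\ge1}\big(1-\lambda(1-e^{-z_ig})\big)
\le e^{-\lambda(G_z\circ g)} .$$
Let the atom $(s,z)$ act on $X^m$ at time $t-s$, and condition on $\Pi$. Induction
on the atoms gives
$$\E_\mu\big[e^{-X^m_t(\varphi)}\mid\Pi\big]\le e^{-\mu(u^m(t))}\le e^{-\mu(u(t))}.$$
Started from $n$ lineages, the truncated and the full coalescent differ before time
$t$ with probability at most $t\binom n2\Xi(0<z_1\le1/m)$, which tends to $0$. By
(S), all moments of the uniformly bounded variables $X_t^m(\varphi)$ converge to
those of $X_t(\varphi)$. We may therefore let $m\to\infty$.
\end{proof}

The absorption felt below the level $q$ is measured by
$$Z_s(q)=\sum_{(s',z)\in\Pi,\ s'\le s}\ln\frac q{G_z(q)},\qquad
\E Z_s(q)=sD(q).$$

\begin{lemma}\label{step}
There is $k_*=k_*(d)$ with the following property. Let $k\ge k_*$, $s\ge0$ and
$0<h\le r^2$. If $u(s)\ge q_k$ on $B(y,r)$ and $Z_{s+h}(q_k)\le2^k/4$, then
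$$u(s+h)\ge q_{k-1}\quad\text{on }B\big(y,r+\sqrt{2^kh/8}\,\big).$$
\end{lemma}

\begin{proof}
By concavity, $G_z(q)\ge q\,G_z(q_k)/q_k$ for $0\le q\le q_k$. Comparing each $u^m$
with the solution of the resulting linear problem, we get
$$u(s+h)\ge q_ke^{-Z_{s+h}(q_k)}P_h\one_{B(y,r)}\ge q_k^{3/4}P_h\one_{B(y,r)}.$$
If $|x-y|<r+\ell$, then $B(y,r)$ contains a ball of radius $\sqrt h$ all of whose
points lie within $\ell+2\sqrt h$ of $x$. Hence
$P_h\one_{B(y,r)}(x)\ge c_de^{-\ell^2/h}$ with $c_d>0$. For $\ell^2=2^kh/8$ this
equals $c_dq_k^{-1/8}$, which exceeds $q_k^{-1/4}$ for large $k$. Finally
$q_k^{1/2}=q_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(I)]
A single atom may destroy many levels at once, so we shall only use the levels that
$\Pi$ spares. Put $h_k=\min(\sigma_k,2^{-k})$. By \eqref{series},
$\sum_k\sqrt{2^kh_k}=\infty$. The positive sequence $b_k=(3/2)^kh_k$ tends to $0$,
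so the set
$$\cK=\{k:\ b_k\ge b_j\text{ for all }j>k\}$$
is infinite. If $k'$ is the first element of $\cK$ with $k'\ge k$, then
$b_k\le b_{k'}$, that is, $2^kh_k\le(3/4)^{k'-k}2^{k'}h_{k'}$. Consequently
\begin{equation}\label{K}
\sum_{k\in\cK}\sqrt{2^kh_k}=\infty,\qquad
h_j\le\tfrac23h_k\quad(k\in\cK,\ j>k).
\end{equation}

Fix a ball $B(y,\rho)$, $\theta\in(0,1)$, and $k_0\in\cK$ such that $k_0\ge k_*$ and
$h_{k_0}\le\min(t,\rho^2)$. Put $\ell_k=\sqrt{\theta2^kh_k/24}$. Given $L>0$, choose
$K$ so that $\cK'=\cK\cap[k_0,K]$ satisfies $\sum_{k\in\cK'}\ell_k\ge2L$. Call
$k\in\cK'$ {\it good} if $Z_{\theta h_k}(q_k)\le2^k/4$, and {\it bad} otherwise. By
Markov's inequality, each $k$ is bad with probability at most $4\theta$. By the same
inequality, the bad levels carry more than half of $\sum_{\cK'}\ell_k$ with
probability at most $8\theta$. So, with probability at least $1-12\theta$, the level
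$k_0$ is good and $\sum_{k\text{ good}}\ell_k\ge L$.

Take $\varphi=q_K\one_{B(y,\rho)}$. On the above event, go through the good levels
in decreasing order. At level $k$, apply Lemma \ref{step} between the time reached
so far (initially $0$) and the time $\theta h_k$. This is allowed, since a previous
good level $j>k$ has left $u\ge q_{j-1}\ge q_k$ on the current ball. By \eqref{K}
the step lasts at least $\theta h_k/3$, so the radius grows by at least $\ell_k$. We
end with $u(\theta h_{k_0})\ge q_{k_0-1}$ on $B(y,L)$. Lemma \ref{laplace} gives
$$\PP_\mu\big(X_{\theta h_{k_0}}(B(y,\rho))=0\big)
\le12\theta+\exp\big(-q_{k_0-1}\,\mu(B(y,L))\big).$$
Letting $L\to\infty$, we obtain the bound $12\theta+e^{-q_{k_0-1}}$ for every $\mu$.
By the Markov property at time $t-\theta h_{k_0}$, it also bounds
$\PP_\mu(X_t(B(y,\rho))=0)$. Let $k_0\to\infty$ in $\cK$ and $\theta\to0$, and use a
countable basis of balls.
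\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(I)]
Fix $T>0$. In the lookdown construction, deleting the atoms with $z_1>1-\eta$ leaves
$X$ unchanged on $[0,T]$ with probability at least $e^{-T\nu(z_1>1-\eta)}$. This
tends to $1$ as $\eta\to0$, because $\Lambda(\{1\})=0$. The deletion decreases
$\psi$, so \eqref{KO} still fails. We may thus assume that $z_0\ge\eta>0$ for
$\nu$-almost every $z$. Then $G_z(q)\ge\eta q$, and
$$\E e^{Z_h(q)}=\exp\Big(h\int\Big(\frac q{G_z(q)}-1\Big)\nu(dz)\Big)
\le\exp\frac{h\psi(q)}{\eta q}.$$
Put
$$h_k=\min(\eta s_k/8,\,2^{-k}),\qquad\ell_k=\sqrt{2^kh_k/8},\qquad
\ell'_k=C_d2^{-k/2}.$$
We have $\sum\ell_k=\infty$ and $\PP(Z_{h_k}(q_k)>2^k/4)\le q_k^{-1/8}$.

Fix $y$ and $\rho>0$, and write $B_r=B(y,r)$. Let $r\ge\rho$, and let $k\ge k_*$
satisfy $2^{-k}\le\rho^2$. By Lemmas \ref{laplace} and \ref{step} with
$\varphi=q_k\one_{B_r}$, if $\mu(B_{r+\ell_k})\ge q_k^{-1/4}$, then
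\begin{equation}\label{low1}
\PP_\mu\big(X_{h_k}(B_r)\le q_k^{-1}\big)
\le e\big(q_k^{-1/8}+e^{-q_k^{1/4}}\big)\le6q_k^{-1/8}.
\end{equation}
Next let $s>0$ and $J_s=[s-4^{-k},s]\cap[0,\infty)$. By \eqref{tail}, the martingale
$M_t=X_t(P_{s-t}\one_{B_r})$ satisfies $M_t\le X_t(B_{r+\ell_k'})+q_k^{-2}$ on
$J_s$. Stopping it when it first falls below $2q_k^{-2}$ in $J_s$, we get
\begin{equation}\label{low2}
\PP_\mu\Big(\inf_{t\in J_s}X_t(B_{r+\ell'_k})<q_k^{-2},\
X_s(B_r)>q_k^{-1}\Big)\le2q_k^{-1}.
\end{equation}

Note that $q_k^{-2}=q_{k+3}^{-1/4}$. Choose a residue class modulo $3$ along which
$\sum\ell_k=\infty$, and a large $k_0$ in this class. Take $r_{k_0}>0$ and
$S_{k_0}=0$. For $k=k_0,k_0+3,\dots$ define
\begin{gather*}
r_{k+3}=\max(r_k-\ell_k,\rho)+\ell_k',\qquad S_{k+3}=S_k+h_k,\\
A_k=\big\{X_t(B_{r_k})\ge q_k^{-1/4}\text{ for all }t\in[S_k,T]\big\}.
\end{gather*}
Let $r=\max(r_k-\ell_k,\rho)$. At each time $T-j4^{-k}\ge S_k$, $j\ge0$, apply the
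Markov property and \eqref{low1}, and then \eqref{low2} with $s=T-j4^{-k}+h_k$. The
corresponding intervals $J_s$ cover $[S_{k+3},T]$. Hence
$$\PP_\mu(A_k\setminus A_{k+3})\le8(1+4^kT)\,q_k^{-1/8}.$$
Given $\delta\in(0,T)$, take $k_0$ so large that the sum of these bounds and
$\sum_{k\ge k_0}h_k$ are both less than $\delta$. By tightness, we can then take
$r_{k_0}$ so large that $\PP_\mu(A_{k_0})>1-\delta$. Since $\sum\ell_k=\infty$ and
$\sum\ell'_k<\infty$, some $k$ satisfies $r_k-\ell_k\le\rho$. For this $k$ we have
$r_{k+3}\le2\rho$, provided $k_0$ is large. Thus, with probability at least
$1-2\delta$, $X_t(B_{2\rho})>0$ for all $t\in[\delta,T]$. Let $\delta\to0$, and let
$T$, $y$, $\rho$ range over rational values.
\end{proof}

We turn to localization, where $a\ge0$ is arbitrary. The next lemma bounds the
number of ancestors. Its first estimate is of the type used in \cite{BBL,Li}, and
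its second relies on the logarithmic drift of \cite{HM}.

\begin{lemma}\label{blocks}
Let $\tau^n_k=\inf\{t:N_t^n\le q_k+1\}$. For all $n$ and $k$,
$$\E N^n_h\le q_k+1\ \text{ if }h\ge\sum_{j\ge k}s_j,\qquad
\E\tau_k^n\le3\sum_{j\ge k}\sigma_j .$$
\end{lemma}

\begin{proof}
We have $\E Y_n(z)=nz_0+\sum_{i\ge1}(1-(1-z_i)^n)$. Moreover
$$1-e^{-nx}\le1-(1-x)^n=n\int_0^x(1-y)^{n-1}dy\le n\int_0^xe^{-(n-1)y}dy$$
for $x\in[0,1]$. Hence, for $n\ge2$,
\begin{equation}\label{EY}
\frac{G_z(n)}n\le\frac{\E Y_n(z)}n\le\frac{G_z(n-1)}{n-1}.
\end{equation}
Let $\cL$ be the generator of the number of lineages. From \eqref{EY} and Jensen's
inequality,
$$\cL(\mathrm{id})(n)\le-\psi(n-1),\qquad\cL(\ln)(n)\le-D(n-1).$$
Since $\psi$ is convex, $w(t)=\E N_t^n-1$ satisfies $w'\le-\psi(w)$. Together with
$\int_{q_k}^\infty dq/\psi\le\sum_{j\ge k}s_j$, this gives the first estimate.

The function $F(x)=\int_0^xdl/D(\max(q_k,e^l-1))$ is concave. So, for $n>q_k+1$,
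$$\cL(F\circ\ln)(n)\le F'(\ln n)\,\cL(\ln)(n)\le-1 .$$
Dynkin's formula now yields
$$\E\tau_k^n\le F(\infty)=\frac{\ln(q_k+1)}{D(q_k)}
+\int_{q_k}^\infty\frac{dq}{(1+q)D(q)}\le2\sigma_k+\sum_{j\ge k}\sigma_j,$$
which is the second estimate.
\end{proof}

Assume \eqref{KO}, and put
$$h_k=4^{-k}+\sum_{j\ge k}s_j,\qquad\rho_k=C_d\sqrt{2^kh_k},\qquad
m_t(r)=X_t(\{|x|>r\}).$$
By \eqref{series} and \eqref{hardy}, $\sum\rho_k<\infty$, and so $\sum h_k<\infty$.
One round of the iteration consists of the following two bounds.

\begin{lemma}\label{round}
For all $\mu$, $r>0$ and $k\ge0$,
\begin{align}
\PP_\mu\big(m_{h_k}(r+\rho_k)>q_k^{-5}\big)
&\le2q_k\,m_0(r)+q_k^{-1},\label{up1}\\
\PP_\mu\Big(\sup_{t\le h_k}m_t(r+2\rho_k)>q_k^{-4}\Big)
&\le2q_k^4\,m_0(r)+2q_k^{-2}.\label{up2}
\end{align}
\end{lemma}

\begin{proof}
Represent a sample of size $n$ from $X_{h_k}$ by (S). By Lemma \ref{blocks}, the
probability that some ancestor lies in $\{|x|>r\}$ is at most $2q_km_0(r)$. Outside
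this event, every sample point in $\{|x|>r+\rho_k\}$ is farther than $\rho_k$ from
its ancestor. The proportion of points with such a displacement has mean at most
$q_k^{-6}$, by \eqref{tail}. It therefore exceeds $q_k^{-5}$ with probability at most
$q_k^{-1}$. As $n\to\infty$, the proportion of the sample in $\{|x|>r+\rho_k\}$
converges in law to $m_{h_k}(r+\rho_k)$, and \eqref{up1} follows.

Let $f=\one_{\{|x|>r+\rho_k\}}$ and $M_t=X_t(P_{h_k-t}f)$. By \eqref{tail},
$M_t\ge\frac12m_t(r+2\rho_k)$ and $M_0\le m_0(r)+q_k^{-6}$. Doob's inequality gives
\eqref{up2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(II)]
Suppose that $m_0(r)\le q_k^{-2}$. Use \eqref{up1}, then the Markov property at time
$h_k$ and \eqref{up2} with $r+\rho_k$ in place of $r$. Since
$q_k^{-4}=q_{k+1}^{-2}$, we obtain
\begin{equation}\label{up3}
\PP_\mu\Big(\sup_{h_k\le t\le2h_k}m_t(r+3\rho_k)>q_{k+1}^{-2}\Big)\le7q_k^{-1}.
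\end{equation}
Take $k_0$, $r_{k_0}>0$ and $S_{k_0}=0$. For $k\ge k_0$ define
\begin{gather*}
r_{k+1}=r_k+3\rho_k,\qquad S_{k+1}=S_k+h_k,\\
A_k=\big\{m_t(r_k)\le q_k^{-2}\text{ for all }t\in[S_k,T]\big\}.
\end{gather*}
Apply the Markov property and \eqref{up3} at the times $S_k+jh_k\le T$, $j\ge0$.
There are at most $1+4^kT$ of them, so
$$\PP_\mu(A_k\setminus A_{k+1})\le7(1+4^kT)\,q_k^{-1}.$$
Let $\varepsilon>0$. Take $k_0$ so large that these bounds add up to less than
$\varepsilon$ and that $\sum_{k\ge k_0}h_k<\delta$. By tightness, take $r_{k_0}$ so
large that $\PP_\mu(A_{k_0})>1-\varepsilon$. With probability at least
$1-2\varepsilon$, all the $A_k$ occur. In that case $m_t(r_\infty)=0$ for all
$t\in[\delta,T]$, where $r_\infty=r_{k_0}+3\sum_{k\ge k_0}\rho_k<\infty$.

If $\mu$ has compact support, choose $r_{k_0}$ so that also $m_0(r_{k_0})=0$, and set
$S_k=0$ for all $k$. The additional interval $[0,h_k]$ is covered by \eqref{up2}, at
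the summable cost $2q_k^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(II)]
Here we add up the shifts along the genealogical tree. This is Dudley's chaining;
compare \cite{LZ1}, and \cite[Chapter 4]{DL} for L\'evy trees. Represent a sample of
size $n$ from $X_t$ by (S). Let $V_n$ be the largest distance between a sample point
and its ancestor. Cut the lineages at the backward times $\tau_k^n\wedge t$, which
are nonincreasing in $k$ and vanish for large $k$.

Over $[\tau^n_{k+1}\wedge t,\tau_k^n\wedge t]$ the lineages have at most $q_{k+1}+1$
distinct increments. Given the tree, these are centred Gaussian vectors with
covariance at most $\tau_k^n\,\mathrm{Id}$. The conditional mean of their largest
norm is thus at most $C\sqrt{2^k\tau_k^n}$, with $C=C(d)$. Over
$[\tau_0^n\wedge t,t]$ there are at most three distinct increments. By Lemma
\ref{blocks}, \eqref{series} and \eqref{hardy},
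$$\E V_n\le C\sqrt t+C\sum_{k\ge0}\sqrt{2^k\,\E\tau_k^n}\le C',$$
with $C'<\infty$ independent of $n$. The probability that some sample point lies in
$\{|x|>2L\}$ is therefore at most
$$\frac3t\sum_{j\ge k}\sigma_j+(q_k+1)\,\mu(\{|x|>L\})+\frac{C'}L$$
for every $k$, the first term being a bound for $\PP(N_t^n>q_k+1)$. Letting
$n\to\infty$, we get the same bound for $\PP_\mu(X_t(\{|x|>2L\})>0)$. It remains to
let $L\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(I) For a measure $\pi$ on $\{2,3,\dots\}$, put
$U\pi(n)=\sum_{m=2}^nR(n,m)\pi_m$. If $g(n)=\sum_{m=2}^n\pi_m$ and $g(1)=0$, then
$-\cL g=U\pi$ on $\{2,3,\dots\}$.

The function $n\mapsto\E T_n$ is nondecreasing, vanishes at $1$, and is mapped by
$-\cL$ to $1$ for $n\ge2$. Its increments $\pi^*_m$ are thus nonnegative and satisfy
$U\pi^*=1$. The probability measure $\pi^*\one_{[2,n]}/\E T_n$ has energy $1/\E T_n$.
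This proves the upper bound.

For the lower bound we use the classical truncation argument of potential theory.
Let $\pi$ be a finitely supported probability measure, with energy
$I=\sum_n\pi_nU\pi(n)>0$. Its restriction $\pi'$ to $\{U\pi\le2I\}$ has mass at least
$1/2$. Since $Y_n(z)$ is stochastically nondecreasing in $n$, the rate $R(n,m)$ is
nonincreasing in $n\ge m$. If $n'$ is the largest point of $\supp\pi'$ not exceeding
$n$, it follows that $U\pi'(n)\le U\pi'(n')\le2I$. If there is no such point,
$U\pi'(n)=0$. Dynkin's formula for $g(n)=\sum_{m=2}^n\pi'_m$ now gives
$1/2\le g(n)\le2I\,\E T_n$ for large $n$. Take the infimum over $\pi$.

(II) For $j\ge0$ let $m_j=\lceil q_j\rceil$. Let $z^j$ consist of the numbers
$2^{-i}/m_j$, $i\ge1$, each repeated $m_j$ times. Then $z^j\notin\cS_f$, and the
squares of its entries add up to $1/(3m_j)$. So $\nu=\sum_j\delta_{z^j}$ and $a=0$
define a finite measure $\Xi$. For $q,n\ge1$,
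\begin{equation}\label{ex}
\frac q{1+q/m_j}\le G_{z^j}(q)\le m_j(2+\log_2q),\qquad
\E Y_n(z^j)\le m_j(2+\log_2n).
\end{equation}
The lower bound follows from $G_{z^j}(q)\ge m_j(1-e^{-q/m_j})$. The upper bounds
follow from $\sum_{i\ge1}\min(1,q2^{-i})\le2+\log_2q$. Hence
$$D(q_k)\le\sum_j\ln(1+q_k/q_j)\le C(k+1)2^k .$$
The part of the integral in \eqref{HM} between $q_{k-1}$ and $q_k$ is then at least
$c/(k+1)$, and \eqref{HM} fails.

On the other hand, let $k$ be large, $j<k$ and $n\le q_{2k}$. By \eqref{ex},
$$\E Y_n(z^j)\le2q_{k-1}(2+2\cdot4^k)\le q_k/2 .$$
From any state in $(q_k,q_{2k}]$, the number of lineages therefore jumps into
$[1,q_k]$ at rate at least $k/2$. So it spends a mean time at most $2/k$ in
$(q_k,q_{2k}]$. Summing over $k,2k,4k,\dots$, we find that the mean time spent above
$q_k$ is at most $4/k$. Thus $\sup_n\PP(N_t^n>q_k)\le4/(kt)$, and the coalescent comes
down from infinity.
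\end{proof}

\noindent{\it Remark.} Condition \eqref{KOD} cannot be replaced by \eqref{KO} in
Theorem \ref{t2}. Take $a=0$ and $\nu=\sum_j3^j\delta_{z^j}$. By \eqref{ex}, the term
$j=k-1$ alone gives $D(q_k)\ge c\,6^k$ for large $k$, whereas
$\psi(q_k)/q_k\le\sum_j3^j\min(1,q_k/q_j)\le C3^k$. By \eqref{series}, \eqref{KOD}
holds and \eqref{KO} fails.

\end{document}
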